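# G-inflation: an optimal bound on the bispectrum from violation of the null energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** G-inflation violates the standard consistency relation and can produce a blue tensor spectrum without instabilities. We derive the relation that takes its place, at tree level, for general $K(\phi,X)$ and $G(\phi,X)$ and without the slow-roll approximation. The angular part $\beta$ of the squeezed scalar bispectrum obeys an exact sum rule whose integrand is positive when the null energy condition is violated. Among all such stable, subluminal models with given scalar and tensor spectra, a weighted average $\bar\beta$ is minimized at every scale by unit sound speed. We construct a Lagrangian that attains the minimum. For power-law spectra with $n_s\le1$ this gives $n_T\le r\bar\beta/20$, with the best possible constant. We also obtain the minimum in closed form at finite tilt, and a bound for an arbitrarily abrupt rise of the Hubble rate.

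---

Canonical slow-roll inflation predicts $r=-8n_T$, and hence a red spectrum of gravitational waves. Kobayashi, Yamaguchi and Yokoyama [1] showed that both predictions can fail in *G-inflation*, which is based on

$$
{\cal L}=\frac R2+K(\phi,X)-G(\phi,X)\Box\phi,\qquad X=-\frac12(\nabla\phi)^2, \tag{1}
$$

in units $M_{\rm Pl}=1$. The same theory was proposed for dark energy in [2]. Its last term permits stable violation of the null energy condition (NEC), through the mechanism found in [3].

The bispectrum of (1) has since been computed in the slow-variation expansion [4–6], compared with data [7], and recovered from amplitudes in a particular model [8]. An exact relation between $r$ and $n_T$ is known for a power-law model [9]. Blue spectra have been studied model by model [10,11], and perturbative unitarity restricts one such model [12]. The slow-variation formulas already imply a relation among $r$, $n_T$, the sound speed and the bispectrum, which we recover as a limit. They do not apply when $n_T={\cal O}(1)$ or when the background changes rapidly, as in the scenarios aimed at gravitational-wave experiments [11,13].

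In this *Letter* we determine the least non-Gaussianity, in a sense defined below, that must accompany NEC violation in G-inflation. We use the order-$q^2$ squeezed limit, whose physical meaning was explained in [14], and the analyticity of the wavefunction in the momenta [15]. The new ingredients are an exact formula for the angular term and its monotonicity at imaginary momentum. Unlike sum rules based on scattering [16], the argument assumes nothing about the ultraviolet completion.

Let us first recall the linear theory [1,2]. The flat background obeys

$$
3H^2=2XK_X-K+6HX\dot\phi G_X-2XG_\phi,\qquad
-3H^2-2\dot H=K-2X(G_\phi+\ddot\phi G_X). \tag{2}
$$

The curvature perturbation $\zeta$ in the unitary gauge has the Lagrangian $a^3{\cal G}_S\dot\zeta^2-a{\cal F}_S(\partial\zeta)^2$. With $\Theta:=H-\dot\phi XG_X$ and $\mu:=a/\Theta$,

$$
\begin{aligned}
{\cal F}_S&=\dot\mu/a-1,\\
{\cal G}_S&=\frac X{\Theta^2}\left[K_X+2XK_{XX}+6H\dot\phi(G_X+XG_{XX})+6X^2G_X^2-2(G_\phi+XG_{\phi X})\right].
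\end{aligned}\tag{3}
$$

Define $c_s^2={\cal F}_S/{\cal G}_S$, $d\tau=dt/a$, $dy=c_s\,d\tau$ and $z^2=a^2{\cal F}_S/c_s$. Correlators are evaluated at a time $t_f$, where we set $\tau=y=0$. A prime denotes $d/dy$.

We assume that up to $t_f$ the background is smooth and expanding, with $\dot\phi>0$, $\Theta\ne0$ and ${\cal F}_S,{\cal G}_S>0$. In the remote past ($\tau\to-\infty$) we take $c_s$ constant, $a$ and $z$ to be powers of suitably shifted $\tau$ and $y$, $a/H\to0$, and $H/\Theta$ bounded. The cubic couplings are taken to be analytic there, with at most power-law growth, so that the usual tilt of the time contour selects the Bunch–Davies state. This allows a de Sitter past or a power law with $n_T<1$. Steeper eternal power laws cannot be joined stably to a stage with $\Theta>0$ [17].

Since $\mu\to0$ in the past, integrating the first line of (3) gives

$$
\mu=I+Z,\qquad I:=\int^t a\,dt,\qquad Z:=\int^t a{\cal F}_S\,dt=\int^y z^2dy. \tag{4}
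$$

All integrals start in the infinite past, where $Z/I$ is bounded. The NEC will enter through

$$
\chi:=\frac{HI}a=1+\frac Ha\int^t a\,\frac{\dot H}{H^2}\,dt. \tag{5}
$$

Thus $\dot H\ge0$ implies $\chi\ge1$, and accelerated expansion implies $\chi\ge1/2$.

We now turn to the cubic action. Put $s=\sqrt{2X}$ and choose $V(\phi,s)$ with $V_s=G$. After an integration by parts, (1) takes the ADM form

$$
\sqrt\gamma\left[\frac{E_{ij}E^{ij}-E^2}{2N}+\frac N2\,{}^{(3)}\!R+NA_2(t,N)+A_3(t,N)E\right],
$$

where $E_{ij}/N$ is the extrinsic curvature, $A_2=K-sV_\phi$ and $A_3=sG-V$. On the background, $\partial_NA_3=2(\Theta-H)$. For $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$, $N=1+\alpha$ and $N^i=\partial_i\psi$, this is exactly

$$
\begin{aligned}
&a^3e^{3\zeta}\ell+a^3\Pi\,\partial_i(e^{3\zeta}\partial_i\psi)-aNe^{\zeta}\left[2\partial^2\zeta+(\partial\zeta)^2\right]\\
&+\frac{a^3e^{3\zeta}}N\left[\tfrac12(\partial_i\partial_j\psi)^2-\tfrac12(\partial^2\psi)^2-2(\partial\psi\cdot\partial\zeta)\partial^2\psi-3(\partial\psi\cdot\partial\zeta)^2\right],
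\end{aligned}\tag{6}
$$

with $\ell=NA_2+3(H+\dot\zeta)A_3-3(H+\dot\zeta)^2/N$ and $\Pi=2(H+\dot\zeta)/N-A_3$. The linear constraints, which suffice at cubic order [18], give

$$
\alpha=\dot\zeta/\Theta,\qquad \partial^2\psi={\cal G}_S\dot\zeta-\partial^2\zeta/(a^2\Theta). \tag{7}
$$

By (2), the part of $\ell$ of order zero and one contributes a total derivative. Its quadratic part is ${\cal G}_S\dot\zeta^2$. By (7), $\Pi$ has no linear part. The third term of (6) integrates by parts to $-a{\cal F}_Se^\zeta(\partial\zeta)^2$. We therefore obtain the known cubic Lagrangian [5,6] in the form

$$
\begin{aligned}
L_3={}&3a^3{\cal G}_S\zeta\dot\zeta^2-a{\cal F}_S\zeta(\partial\zeta)^2+\lambda_1\dot\zeta^3+\lambda_2\dot\zeta^2\partial^2\psi\\
&+a^3\left\{\tfrac12(3\zeta-\alpha)\left[(\partial_i\partial_j\psi)^2-(\partial^2\psi)^2\right]-2(\partial\psi\cdot\partial\zeta)\partial^2\psi\right\}.
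\end{aligned}\tag{8}
$$

All dependence on $K$ and $G$ that is not fixed by the linear theory lies in $\lambda_1(t)$ and $\lambda_2(t)$. The discarded boundary terms are real functionals of $\zeta(t_f)$, so they change only the phase of the wavefunction.

Let $u=k^2$, and let $f(u,y)$ solve $(z^2f')'=-uz^2f$ with $f(u,0)=1$ and $zf\propto e^{iky}$ in the past. We introduce

$$
w:=\int^y z^2f\,dy=-\frac{z^2f'}u,\qquad v:=Zf-w,\qquad Y:=fw-\int^y z^2f^2dy,\qquad \Phi:=\mu f-w=If+v. \tag{9}
$$

For this mode, (7) and (4) become

$$
\psi=-\Phi/a^3,\qquad \alpha=\dot\Phi/a-f. \tag{10}
$$

Differentiating the mode equation with respect to $u$ gives $z^2(f'\partial_uf-f\partial_uf')=\int^yz^2f^2dy$. In terms of (9), this reads

$$
u\,(\Phi\,\partial_uf-f\,\partial_u\Phi)=-Y. \tag{11}
$$

The tree-level wavefunction is $e^{iS}$, where $S$ is the on-shell action. Schematically $S=\int m|\zeta|^2+\frac16\int\Gamma\zeta^3$, with $m=z^2f'|_{y=0}$. The power spectrum and bispectrum are

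$$
P=\frac1{4\,{\rm Im}\,m},\qquad B=-2P_1P_2P_3\,{\rm Im}\,\Gamma,
$$

and we write ${\cal P}_\zeta=k^3P/2\pi^2$. Let $\Delta=|\mathbf k_1\times\mathbf k_2|^2$. Momentum conservation gives

$$
(\mathbf k_1\!\cdot\!\mathbf k_2)k_3^2+(\mathbf k_1\!\cdot\!\mathbf k_3)k_2^2=-2\Delta-(\mathbf k_2\!\cdot\!\mathbf k_3)k_1^2,
$$

so that (8) yields

$$
\begin{aligned}
\Gamma={}&\int dy\,z^2\sum_{\rm cyc}\left(6f_1f_2'f_3'-k_1^2f_1f_2f_3\right)+\Gamma_\lambda\\
&+\int\frac{dt}{a^3}\sum_{\rm cyc}\Phi_2\Phi_3\left[\Delta(f_1+\alpha_1)+2(\mathbf k_2\!\cdot\!\mathbf k_3)k_1^2f_1\right].
\end{aligned}\tag{12}
$$

Here $\Gamma_\lambda$ is the contribution of $\lambda_{1,2}$.

Next we take the squeezed limit. Set $\mathbf k_1=\mathbf q$, $\mathbf k_{2,3}=\pm\mathbf k-\mathbf q/2$ and $\delta=\mathbf q\cdot\mathbf k=qk\cos\theta$. Then $k_{2,3}^2=u\mp\delta+q^2/4$ and $\Delta=q^2u-\delta^2$. The soft mode satisfies

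$$
f_1=1+{\cal O}(q^2),\qquad z^2f_1'=-q^2Z+o(q^2),\qquad \Phi_1=I+o(1).
$$

We may expand under the integrals, because the hard modes decay exponentially on the tilted contour. We keep track of everything through order $q^2$ except *isotropic* terms, meaning $q^2$ times a function of $k$. The whole of $\Gamma_\lambda$ is isotropic at this order, since its soft leg carries either $\dot f_1$ or $q^2\psi_1$.

In the first integral of (12) we may put $f_1=1$. The mode equation gives

$$
\int z^2f_2'f_3'\,dy=m_2+k_2^2\int z^2f_2f_3\,dy,\qquad
\int z^2f_2f_3\,dy=-\frac{m_2-m_3}{k_2^2-k_3^2}.
$$

The integral therefore equals $3(m_2+m_3)-2(k_2^2+k_3^2)(m_2-m_3)/(k_2^2-k_3^2)$, and it contributes

$$
B_0=-P(q)\left[\frac32(P_2+P_3)+(k_2^2+k_3^2)\frac{P_2-P_3}{k_2^2-k_3^2}\right]. \tag{13}
$$

This is fixed by the power spectrum and contains Maldacena's relation [18].

In the last integral of (12), the terms linear in $\delta$ cancel. The coefficient of $\delta^2$ is

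$$
\int\frac{dt}{a^3}\Big\{-\Phi^2-2I\Phi(f+\alpha)+4I\left[\Phi f+u(\Phi\partial_uf-f\partial_u\Phi)\right]\Big\}.
$$

By (10) and (11), the braces equal $-\Phi^2+I(4\Phi f-2\Phi\dot\Phi/a-4Y)$. Integrating the $\Phi\dot\Phi$ term by parts cancels $-\Phi^2$. Up to a real constant, which does not affect $B$, the coefficient is then $-4{\cal Q}(u)$, where

$$
{\cal Q}=\int dt\,\frac I{a^3}\left[\Phi\left(\frac{H\Phi}a-f\right)+Y\right]-b,\qquad
b:=\frac{I(\mu^2-\Phi^2)}{4a^4}\bigg|_{t_f}. \tag{14}
$$

We have thus found

$$
B=B_0+P(q)P(k)\left\{\frac{q^2}{k^2}\left[\beta_0(k)+\beta(k)\sin^2\theta\right]+o(q^2)\right\},\qquad
\beta=-16\pi^2k\,{\cal P}_\zeta\,{\rm Im}\,{\cal Q}. \tag{15}
$$

The coefficient $\beta$ can be read off from $B$ and $P$, and it is independent of $\lambda_{1,2}$.

To determine its sign, we continue to $u=-\kappa^2$ with ${\rm Re}\,\kappa>0$. The physical value is reached at $u=k^2-i0$. The solution that decays in the past cannot vanish at $y=0$, since otherwise $\int z^2|f'|^2=u\int z^2|f|^2$ would force $u>0$. Hence ${\cal Q}$ is analytic off the positive real axis, and it is real for $u<0$.

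At large $|\kappa|$ we have $f=[z(0)/z]e^{\kappa y}[1+{\cal O}(1/\kappa)]$ and $w={\cal O}(1/\kappa)$. One integration by parts then gives ${\cal Q}={\cal O}(1/\kappa)$. At small $|\kappa|$ any growth comes from the power-law past, where $f$ is a function of $\kappa y$. Rescaling the integration variable bounds this growth by a constant times $|\kappa|^{-2}(I+Z+Z^2/I)$, evaluated at $|y|\sim1/|\kappa|$, up to logarithms in marginal cases. Thus $u{\cal Q}\to0$. Cauchy's theorem now gives

$$
{\cal Q}(-\kappa^2)=\frac1{8\pi^3}\int_0^\infty\frac{dk\,\beta(k)}{{\cal P}_\zeta(k)(k^2+\kappa^2)}.
$$

We accordingly define the average

$$
\bar\beta(\kappa):=\frac{2\kappa}\pi\int_0^\infty\frac{dk}{k^2+\kappa^2}\,\frac{{\cal P}_\zeta(\kappa)}{{\cal P}_\zeta(k)}\,\beta(k). \tag{16}
$$

Substituting $\Phi=If+v$ in (14), we arrive at the exact sum rule

$$
\boxed{\ \frac{\bar\beta(\kappa)}{16\pi^2\kappa{\cal P}_\zeta(\kappa)}=\int_{-\infty}^0d\tau\,\frac I{a^2}\left[(\chi-1)If^2+(2\chi-1)fv+\frac{\chi v^2}I+Y\right]-b\ } \tag{17}
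$$

with all mode functions evaluated at $u=-\kappa^2$.

For real $\kappa>0$, the identity $(z^2ff')'=z^2(f'^2+\kappa^2f^2)$ shows that $f>0$ and $f'>0$. From (9), $v'=Zf'$ and $Y'=wf'$, and both $v$ and $Y$ vanish in the past. Therefore *$f$, $v$ and $Y$ are positive, strictly increasing functions of $y$*. Also $0\le b\le I/(4a^2\Theta^2)|_{t_f}$, so the effect of $b$ on $\bar\beta$ is suppressed by $\kappa/(aH)_{t_f}$. During accelerated expansion only the first term in the integrand of (17) can be negative, and it is nonnegative when $\chi\ge1$.

We can now compare models that have the same two-point functions. The scalar spectrum depends only on $z(y)$, and the tensor spectrum only on $a(\tau)$.

Conversely, the spectra determine these functions. The dispersion argument applied to $w(u,0)=-m/u$ reconstructs $m$ from $P$. The expansion $m=z^2(\kappa-z'/z)|_{y=0}+o(1)$ fixes $z(0)$ and $z'(0)$. The combination $(m/z^2+z'/z)|_{y=0}$ is the Weyl function of $-d^2/dy^2+z''/z$. By the Borg–Marchenko theorem, the Weyl function of a half-line Schrödinger operator determines its potential [19], and so $z(y)$ is fixed. The same reasoning applies to $a(\tau)$.

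Fixing both spectra therefore fixes $I$ and $\chi$ as functions of $\tau$. It fixes $f$, $v$ and $Y$ as functions of $y$, and it fixes $b$. The only freedom left in (17) is the map $y(\tau)=-\int_\tau^0c_s\,d\tau$. If $c_s\le1$, then $y(\tau)\ge\tau$. If $\chi\ge1$, the integrand increases strictly with $y$ at fixed $\tau$. This proves our main result:

*Suppose that $\chi\ge1$ up to $t_f$, as is the case if $\dot H\ge0$. Every stable model with $c_s\le1$ satisfies*

$$
\bar\beta(\kappa)\ge\bar\beta_{\min}(\kappa)\quad\text{for all }\kappa>0, \tag{18}
$$

*where $\bar\beta_{\min}$ is (17) evaluated with $y=\tau$ and depends only on the scalar and tensor spectra. Equality at any one $\kappa$ holds if and only if $c_s\equiv1$.*

The minimum is attained by a theory of the form (1), as the usual inverse construction [3,20] shows. Given $a(\tau)$, $z(y)$ and any $c_s>0$, set

$$
{\cal F}_S=\frac{c_sz^2}{a^2},\qquad {\cal G}_S=\frac{{\cal F}_S}{c_s^2},\qquad \Theta=\frac a{I+Z},\qquad g=2(H-\Theta).
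$$

Take $\phi=t$, $G=g(\phi)X$ and $K=K_0+K_1(X-\frac12)+\frac12K_2(X-\frac12)^2$, where the coefficients are the following functions of $\phi$:

$$
K_0=\tfrac12\dot g-3H^2-2\dot H,\qquad K_1=-2\dot\Theta-3gH,\qquad K_2=2\Theta^2{\cal G}_S-K_1-6gH-\tfrac32g^2+2\dot g. \tag{19}
$$

Substitution verifies (2) and (3). The model is stable by construction, and the choice $c_s=1$ saturates (18). Hence no stronger bound on $\bar\beta$ follows from the two spectra.

As a concrete example, consider a scale-invariant scalar spectrum and a tensor tilt $n:=n_T\in[0,1)$. We take the late-time limit, measuring $\tau$ and $y$ from the asymptotic future. Then $z=z_0/|y|$ and $a=a_0|\tau|^{n/2-1}$, and

$$
{\cal P}_\zeta=\frac1{8\pi^2z_0^2},\qquad
{\cal P}_T=\frac{2^{3-n}\Gamma_n^2k^n}{\pi^3a_0^2},\qquad
\frac I{a^2}=\frac{|\tau|}{1-n},\qquad \chi=\frac{2-n}{2(1-n)},
$$

with $\Gamma_n:=\Gamma\big(\frac{3-n}2\big)$. Writing $x=\kappa|y|$, we have

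$$
f=(1+x)e^{-x},\qquad v=z_0^2\kappa e^{-x},\qquad Y=\tfrac12z_0^2\kappa e^{-2x}.
$$

For constant $c_s$, the boundary term vanishes as $|\tau_f|^{1-n}$. The first integral in (17) is

$$
\int_0^\infty x^n(1+x)^2e^{-2x}dx=2^{-3-n}(2+n)(5+n)\Gamma(1+n),
$$

and the other three are single gamma functions. With $r={\cal P}_T/{\cal P}_\zeta$ evaluated at $\kappa$, we obtain

$$
\bar\beta=\frac{20\,C(n)\,n}{r\,c_s^{1+n}}+\frac{5-n}{4(1-n)^2c_s^2}+\frac{D(n)\,r}{32\,c_s^{3-n}}, \tag{20}
$$

$$
C(n)=\frac{2(2+n)(5+n)\Gamma(1+n)\Gamma_n^2}{5\pi\,4^n(1-n)^3},\qquad
D(n)=\frac{\pi\,4^n(2-n)\Gamma(3-n)}{16(1-n)\Gamma_n^2}.
$$

Here $C(0)=D(0)=1$. The function $C$ is increasing, since the term $3/(1-n)$ in $d\ln C/dn$ outweighs the negative ones. The unaveraged $\beta(k)$ follows by multiplying the first and third terms of (20) by $\cos(\pi n/2)$.

By (18), setting $c_s=1$ in (20) gives the exact minimum over all subluminal sound-speed histories. Every larger value is reached by some constant $c_s<1$. In exact de Sitter space, for instance, the minimum is $5/4+r/32$.

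A red scalar tilt does not weaken the leading term. Indeed, $\rho=f'/f$ obeys $\rho'=\kappa^2-\rho^2-2(z'/z)\rho$ with $\rho\to\kappa$ in the past. Increasing $z'/z$ therefore lowers $\rho$ and raises $f=\exp(-\int_y^0\rho\,dy)$. In particular,

$$
z'\ge0\ \Rightarrow\ f\ge e^{-x},\qquad\qquad \frac{z'}z\ge\frac1{|y|}\ \Rightarrow\ f\ge(1+x)e^{-x}. \tag{21}
$$

A power-law scalar spectrum has $z'/z=(3-n_s)/(2|y|)$, so the second case covers $n_s\le1$. Keeping only the first term in (17), we find, whenever $b$ is negligible,

$$
n_T\le\frac{r\,\bar\beta}{20\,C(n_T)}\le\frac{r\,\bar\beta}{20}. \tag{22}
$$

The constant 20 cannot be increased, as (20) shows for $c_s=1$ and $r\ll n_T\ll1$.

For $r=0.036$, the tilts $n_T=0.1$, $0.5$ and $0.8$ require $\bar\beta\gtrsim67$, $1.4\times10^3$ and $3.2\times10^4$, respectively. The last value is comparable to ${\cal P}_\zeta^{-1/2}$, where perturbation theory is expected to fail. A smaller $r$ raises all three.

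Two limits provide checks on (14). To leading order in slow variation, and for either sign of $n_T$, it gives

$$
\beta=\frac5{4c_s^2}+\frac{20\,n_T}{c_sr},
$$

while $B_0$ adds $5/4$ to the coefficient of $\sin^2\theta$. This agrees with the slow-variation cubic action [6,8]. For k-inflation, where $r=-8c_sn_T$, the total is $\frac54(1-c_s^{-2})$, as in Eq. (3.5) of [14]. The same formula shows that both $\chi\ge1$ and $c_s\le1$ are needed in (18).

The second check is canonical power-law inflation, with $a\propto z\propto|\tau|^{1/2-\nu}$. The Bessel integrals in (14) give $\beta=-\frac32+\frac13\nu(2-\nu)$, and $B_0$ adds $\frac16\nu(\nu+1)(5-2\nu)$. For $\nu\simeq\frac32+\epsilon$, with $\epsilon=-\dot H/H^2$, the sum is $-\epsilon/4$. This is the value obtained by expanding the bispectrum of [18].

The sum rule also constrains abrupt transitions. Suppose that $H$ rises monotonically from a constant $H_1$ to a constant $H_2$, with $c_s\le1$ and $z'\ge0$, and take the late-time limit with $b\to0$. Let $L=I/a$, so that $\dot L=1-\chi\le0$ and $L$ falls from $1/H_1$ to $1/H_2$. Since $d(L/a)/dt=(1-2\chi)/a\le-1/a$, we have $L/a\ge|\tau|$. By (21), the first term in (17) is then at least $\frac12\int|\tau|e^{2\kappa\tau}\,d(-L^2)$. Integration over $\kappa$ gives

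$$
\int_{\kappa_1}^{\kappa_2}\frac{d\kappa}\kappa\,\frac{\bar\beta}{{\cal P}_\zeta}\ge4\pi^2\int\left(e^{2\kappa_1\tau}-e^{2\kappa_2\tau}\right)d(-L^2). \tag{23}
$$

As the window grows to cover the transition, the right side tends to

$$
8\left(\frac1{{\cal P}_{T1}}-\frac1{{\cal P}_{T2}}\right),\qquad {\cal P}_{Ti}=\frac{2H_i^2}{\pi^2},
$$

however fast the transition is. A large rise of the tensor spectrum thus requires either large non-Gaussianity or a dip of the scalar spectrum toward the lower tensor plateau.

Let us comment on the scope of these results. If $t_f$ lies in a later accelerating stage with $\chi<1$, that stage contributes at least $-\int(I^2/a^3)(1-\chi)\,dt$ to (17), because $f\le1$. This bound is independent of $\kappa$, so the possible reduction of $\bar\beta$ is suppressed by $\kappa/aH$ in that stage. A $\phi$-dependent conformal transformation extends the results to a coupling $G_4(\phi)R$, with $H$ understood in the Einstein frame.

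The bounds hold at tree level and for a single field. They do not exclude models in which a spectator generates the observed scalar perturbations, as in [11]. They also concern the average (16), which includes unobserved scales, and we claim no general bound on $\beta$ at each separate $k$.

In summary, G-inflation obeys an exact consistency relation once the bispectrum is included. The sum rule (17) ties the angular part of the squeezed limit to the expansion history and the linear scalar modes, independently of the free cubic couplings. When the NEC is violated it yields the optimal inequality (18), which for power-law spectra implies $n_T\le r\bar\beta/20$. A blue tensor spectrum accompanied by a smaller $\bar\beta$ would rule out every stable, subluminal model in this class at once.
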